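\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tmax}{t^1_{\mathrm{MAX}}}
\newcommand{\tcut}{t_{\mathrm{cut}}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Eps}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Cut time on the Engel group via an isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Ardentov and Sachkov that, on the
sub-Riemannian Engel group, the cut time of every geodesic equals its first
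Maxwell time. Geodesic arcs of Maxwell length are compared directly with their
competitors. Arcs with a vertical chord are treated by a version of Schmidt's
proof of the isoperimetric inequality, and the remaining arcs are reduced to
these by rotating the chord. No estimate of conjugate points and no asymptotics
of the exponential mapping are needed. The diffeomorphic property of the
exponential mapping is obtained as a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is concerned with optimality of geodesics in the left-invariant
sub-Riemannian problem on the Engel group. In geometric terms, one looks for the
shortest planar curve with given endpoints such that the region between the
curve and its chord has a given signed area and a given first moment with
respect to the vertical axis. The extremals are Euler elasticae. The cut time
$\tcut$ of an extremal is the length up to which it remains a solution.

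The cut time was found by Ardentov and Sachkov in a series of three papers.
Their proof has the following steps:
\begin{enumerate}
\item reflections of elasticae give an explicit upper bound $\tcut\le\tmax$
\cite{AS11};
\item estimates of the Jacobian of the exponential mapping, together with a
homotopy argument, exclude conjugate points before the time $\tmax$ \cite{AS13};
\item an asymptotic analysis of the exponential mapping, for each type of
elastica and each way of approaching the boundary, shows that it is proper on
four domains \cite{AS15};
\item by Hadamard's theorem it is a diffeomorphism on these domains, and
therefore $\tcut=\tmax$ \cite{AS15}.
\end{enumerate}
The result underlies the description of the cut locus \cite{AS17} and the
computation of the cut time on the Cartan group \cite{AH}. We know of no other
proof of it.

Steps (2) and (3) carry almost all the work, and our aim is to remove them,
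together with step (4). Subarcs of minimizers are minimizers, so it suffices to
prove that arcs of length exactly $\tmax$ are optimal. Such arcs are special:
either the chord is vertical or the signed area is zero. We proceed as follows.
\begin{enumerate}
\item[(i)] If the chord is vertical, we stretch the polynomial that defines the
geodesic to fit the horizontal extent of a competitor. The Cauchy--Schwarz and
arithmetic--geometric mean inequalities then show that the competitor is not
shorter (Section~\ref{sec:vert}).
\item[(ii)] If the area is zero, then as the arc slides along the elastica its
chord rotates without changing length, and the terminal point moves along an
explicit curve in the group. The distance is monotone along this curve, and its
least value is the one found in (i) (Sections~\ref{sec:rot} and~\ref{sec:cut}).
\end{enumerate}
The proof uses existence of minimizers, continuity of the distance, the geodesic
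equations, and standard identities for Jacobi functions. Everything else,
including the upper bound, is proved below.

Several ingredients come from earlier work. The reflections in
Section~\ref{sec:upper} and formula \eqref{Z} are those of \cite{AS11}. The
description of geodesics by a polynomial is due to Anzaldo-Meneses and
Monroy-P\'erez, see \cite{BM}. Bravo-Doddoli and Montgomery \cite{BM} use this
polynomial to calibrate geodesics in jet spaces inside a slab, and treat the
competitors that leave the slab separately. Fitting the calibration to the
competitor is the idea of Schmidt's proof of the isoperimetric inequality
\cite{Schmidt}. That a sliding arc which cuts off a constant area has a chord of
constant length is classical in the floating body problem; see
\cite{Wegner,BLPT} for this problem and its relation to elasticae. The
contribution of this paper is the direct proof of optimality in
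Propositions~\ref{prop:vert} and~\ref{prop:rot}.

\section{Previously obtained results}

We fix the notation of \cite{AS11,AS15} and list the general facts to be used.

\subsection{Problem statement}
In coordinates $q=(x,y,z,v)$ on the Engel group $M\cong\R^4$, the problem is
\begin{gather*}
\dot x=u_1,\qquad \dot y=u_2,\qquad \dot z=\frac{xu_2-yu_1}{2},\qquad
\dot v=\frac{x^2+y^2}{2}\,u_2,\\
q(0)=0,\qquad q(t_1)=q_1,\qquad
l=\int_0^{t_1}\sqrt{u_1^2+u_2^2}\,dt\to\min .
\end{gather*}
By the Rashevsky--Chow and Filippov theorems, the minimum $d(q_1)$ is attained
for every $q_1$, and the function $d$ is continuous \cite[Ch.~3]{ABB}.

\subsection{Geodesics}
By the Pontryagin maximum principle \cite{AS11}, every minimizer parameterized
by arclength is a \emph{geodesic}, that is, it satisfies
\begin{equation}\label{pend}
\dot x=-\sin\theta,\qquad \dot y=\cos\theta,\qquad
\dot\theta=c,\qquad \dot c=-\alpha\sin\theta,\qquad \alpha=\mathrm{const}.
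\end{equation}
(Abnormal minimizers have constant $x$ and satisfy \eqref{pend} as well.) In
particular, minimizers are real analytic. The initial data
$\lambda=(\theta,c,\alpha)$ range over $C=S^1\times\R^2$, and the point reached
at time $t>0$ is denoted by $\Exp(\lambda,t)$. The cut time is
\[
\tcut(\lambda)=\sup\{t>0\mid d(\Exp(\lambda,t))=t\}.
\]
The energy $E=c^2/2-\alpha\cos\theta$ is constant along geodesics. Put
$\sigma=\sqrt{|\alpha|}$ and
\begin{align*}
C_1&=\{\alpha\ne0,\ |E|<|\alpha|\},& C_2&=\{\alpha\ne0,\ E>|\alpha|\},\\
C_3&=\{\alpha\ne0,\ E=|\alpha|,\ c\ne0\},& C_6&=\{\alpha=0,\ c\ne0\}.
\end{align*}
The rest of $C$, denoted by $C_4\cup C_5\cup C_7$ in \cite{AS11}, consists of
the equilibria of the pendulum in \eqref{pend}. They give straight lines in the
plane $(x,y)$. The modulus $k\in(0,1)$ is defined by
$k^2=(E+|\alpha|)/(2|\alpha|)$ on $C_1$ and by $k^2=2|\alpha|/(E+|\alpha|)$ on
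$C_2$.

\subsection{Maxwell time}
Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k$, let $K$ be their
quarter period, and put
\[
\Eps(p)=\int_0^p\dn^2t\,dt,\qquad
f_z(p)=\sn p\,\dn p+\big(p-2\Eps(p)\big)\cn p .
\]
We have $f_z(0)=0$, $(f_z/\cn)'=(\sn\dn/\cn)^2$ and
$f_z(K)=-f_z(3K)=\sqrt{1-k^2}$. Hence $f_z>0$ on $(0,K]$, and the first positive
root $p_z^1$ of $f_z$ lies in $(K,3K)$. The first Maxwell time is the function
\begin{equation}\label{tmax}
\tmax(\lambda)=
\begin{cases}
\min(2p_z^1,\,4K)/\sigma, & \lambda\in C_1,\\
2kK/\sigma, & \lambda\in C_2,\\
2\pi/|c|, & \lambda\in C_6,\\
+\infty & \text{otherwise.}
\end{cases}
\end{equation}
It takes the same value at all points of a solution of \eqref{pend}.

\section{Planar form of the problem}

From now on we work with curves in the plane $(x,y)$.

\subsection{Moments}
For a Lipschitz arc $\gamma=(x,y)\colon[t_-,t_+]\to\R^2$, the subscripts $\pm$
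denote values at $t_\pm$. Put $\bar x=(x_++x_-)/2$ and define the \emph{moments}
of the arc by
\[
h=\frac{x_+-x_-}{2},\qquad Y=\int dy,\qquad
Z=\int(x-\bar x)\,dy,\qquad W=\int(x-\bar x)^2\,dy .
\]
They are invariant under translations, and the chord is $(2h,Y)$. If the arc
starts at the origin, its lift to $M$ ends at
\[
x=2h,\qquad y=Y,\qquad z=Z,\qquad v=\tfrac12(W+2hZ+h^2Y)+\tfrac16Y^3 .
\]
So $(h,Y,Z,W)$ are global coordinates on $M$, and $d(h,Y,Z,W)$ is the least
length of an arc with these moments. Two arcs with a common initial point have
the same moments iff they have the same terminal point and the same integrals
$\int Q(x)\,dy$ for all polynomials $Q$ of degree at most two. Thus replacing a
subarc by an arc with the same moments does not change the moments of the whole.
The reflection $x\mapsto-x$ gives
\begin{equation}\label{even}
d(-h,Y,-Z,W)=d(h,Y,Z,W).
\end{equation}
For a smooth arc we also use the determinant of the chord and the sum of the end
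tangents,
\[
\Omega=2h(\dot y_++\dot y_-)-Y(\dot x_++\dot x_-).
\]

\subsection{Normalization of geodesics}
Along a geodesic $\dot c=\alpha\dot x$ and $\frac{d}{dt}\cos\theta=c\dot x$.
Hence there is a polynomial $P$ of degree at most two, with $P''=\alpha$, such
that
\begin{equation}\label{P}
\dot y=P(x),\qquad c=P'(x),\qquad \ddot x=-P(x)P'(x).
\end{equation}
Homotheties and the reflection $y\mapsto-y$ preserve optimality and the modulus
$k$, and multiply $\tmax$ by the same factor as lengths. With their help we can
replace any $\alpha\ne0$ by $\alpha=1$. After a translation we then have $c=x$,
so that
\begin{equation}\label{norm}
P(x)=P_E(x):=\frac{x^2}{2}-E,\qquad \ddot x=-x\dot y .
\end{equation}
We call such a geodesic \emph{normalized}. Up to a shift of time, it is given by
\[
x=2k\cn t,\quad \dot y=2\dn^2t-1\quad\text{in }C_1,\qquad\qquad
x=\pm\frac2k\dn\frac tk\quad\text{in }C_2 .
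\]
Thus the numbers $4K/\sigma$, $2kK/\sigma$ and $2\pi/|c|$ in \eqref{tmax} are
the periods of $x(t)$.

\subsection{Sliding arcs}
Let $\gamma_{\tau,p}$ be the restriction of a normalized geodesic to
$[\tau-p,\tau+p]$. By \eqref{norm} we have $\dot x_+-\dot x_-=-Z-\bar xY$ and
$\dot y_+-\dot y_-=2h\bar x$. Differentiating the moments of $\gamma_{\tau,p}$,
we get
\begin{equation}\label{slide}
2\partial_\tau h=-Z-\bar xY,\qquad \partial_\tau Y=2h\bar x,\qquad
2\partial_\tau Z=\Omega,\qquad
\partial_\tau W=h^2\partial_\tau Y-2Z\partial_\tau\bar x .
\end{equation}

\begin{lemma}\label{lem:Z}
Consider a geodesic of type $C_1$.
\begin{enumerate}
\item If it is normalized, with $x=2k\cn t$, then the arc $\gamma_{\tau,p}$ has
\begin{equation}\label{Z}
Z=\frac{4k\cn\tau}{\Delta}\,f_z(p),\qquad \Delta=1-k^2\sn^2\tau\,\sn^2p .
\end{equation}
\item An arc of positive length less than $\tmax$, with $c=0$ at its midpoint,
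has $h\Omega\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The addition theorems for $\cn$ and $\Eps$ \cite[Ch.~XXII]{WW} give
\[
\bar x=\frac{2k\cn\tau\cn p}{\Delta},\qquad
h=-\frac{2k\sn\tau\dn\tau\sn p\dn p}{\Delta},\qquad
Y=4\Eps(p)-2p+\frac{2\partial_p\Delta}{\Delta}.
\]
Since $\dot x_+-\dot x_-=2\partial_p\bar x$, we have
$Z=-2\partial_p\bar x-\bar xY
=-\frac2\Delta\partial_p(\Delta\bar x)-\bar x\,(4\Eps(p)-2p)$,
which is \eqref{Z}.

(2) Normalization multiplies $h\Omega$ by a nonzero constant. The arc becomes
$\gamma_{\tau,p}$ with $\cn\tau=0$ and $0<p<\min(p_z^1,2K)$. Then
$\Omega=2\partial_\tau Z=-8k\sn\tau\dn\tau\,f_z(p)/\Delta$, so $h\Omega$ is a
positive multiple of $\sn p\,f_z(p)>0$.
\end{proof}

\section{Upper bound of cut time}\label{sec:upper}

For completeness we reprove the bound of \cite{AS11}.

\begin{lemma}\label{lem:refl}
Suppose that a geodesic is optimal on $[t_-,t_++\varepsilon]$, where $t_-<t_+$
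and $\varepsilon>0$.
\begin{enumerate}
\item Its arc on $[t_-,t_+]$ is the only arclength parameterized minimizer with
the same initial point and the same moments.
\item If $hZ=0$ for this arc, then $c\sin\theta=0$ at its midpoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace the arc by another such minimizer. The resulting curve is optimal,
hence analytic. It agrees with the geodesic on $[t_+,t_++\varepsilon]$, hence
everywhere.

(2) Let $t_\pm=\pm p$. If $h=0$, the arc $(x(-t),\,y_-+y_+-y(-t))$ has the same
initial point, moments and length as $\gamma$. By (1), the function $x$ is even,
so $\sin\theta(0)=0$. If $Z=0$, the same holds for the arc
$\gamma_-+\gamma_+-\gamma(-t)$. Then $\dot\gamma$ is even, so $c(0)=0$.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that a geodesic is not a straight line and that $hZ=0$ on all its arcs
of some length $T>0$. Then none of its arcs of length greater than $T$ is
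optimal. This applies to $T=\tmax$ whenever $\tmax<+\infty$.
\end{proposition}

\begin{proof}
Suppose that a longer arc is optimal. Lemma~\ref{lem:refl}, applied to its
subarcs of length $T$, shows that $c\sin\theta=-\frac{d}{dt}\cos\theta$ vanishes
on an interval. By analyticity $\theta$ is constant, a contradiction. A finite
$\tmax$ is either the period of $x$, and then $h=0$, or it is $2p_z^1/\sigma$,
and then $Z=0$ by \eqref{Z}.
\end{proof}

\section{Arcs with vertical chord}\label{sec:vert}

Here we compare geodesic arcs that have $h=0$ with arbitrary competitors.

\subsection{An isoperimetric inequality}
Take a Lipschitz arc of length $l$ with $h=0$. Let $J$ be the range of $x$, and
let $Q$ be a polynomial with $|Q|\le1$ on $J$. By the Cauchy--Schwarz
inequality, $|\dot\gamma|\ge Q(x)\dot y+\sqrt{1-Q(x)^2}\,|\dot x|$. Since $x$
returns to its initial value, it covers $J$ at least twice. Thus
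\begin{equation}\label{cal}
l\ \ge\ \int Q(x)\,dy+2\int_J\sqrt{1-Q(x)^2}\,dx .
\end{equation}
For an interval $I$ on which $|P_e|\le1$, where $P_e(x)=x^2/2-e$, put
$S_e(I)=2\int_I\sqrt{1-P_e^2}\,dx$.

\begin{lemma}\label{lem:iso}
Let an arc of length $l$ satisfy
\[
h=0,\qquad \int dy=Y,\qquad \int x\,dy=0,\qquad \int x^2\,dy=w>0 .
\]
Let $e,\beta\in\R$ and $\mu>0$ be such that $|P_e|\le1$ on the range $I$ of
$\beta+\mu x$. Then
\[
l\ \ge\ P_e(\beta)\,Y+\tfrac32\,w^{1/3}S_e(I)^{2/3}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{cal} with $Q(x)=P_e(\beta+\mu x)$ reads
\[
l\ \ge\ P_e(\beta)Y+\frac{\mu^2w}{2}+\frac{S_e(I)}{2\mu}+\frac{S_e(I)}{2\mu}.
\]
Apply the arithmetic--geometric mean inequality to the last three terms.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:vert}
The following geodesic arcs are optimal:
\begin{enumerate}
\item[(a)] in $C_1$, if $f_z(2K)\ge0$, any arc whose length is the period of
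$x$;
\item[(b)] in $C_2$, any arc whose length is the period of $x$;
\item[(c)] in $C_1$, the arc $\gamma_{0,p}$ of the normalized geodesic
$x=2k\cn t$, if $K<p<2K$ and $f_z(p)=0$;
\item[(d)] in $C_6$, any arc of length $2\pi/|c|$.
\end{enumerate}
The arc in \textup{(c)} has $h=Z=0$, $Y<0$ and $W>0$.
\end{proposition}

\begin{proof}
In case (d) the arc is a full circle. A competitor is a closed curve with the
same signed area, so the claim is the classical isoperimetric inequality, which
is \eqref{cal} with $Q$ an affine map of $J$ onto $[-1,1]$.

In the other cases we normalize the geodesic. The arc has $h=0$. Let $T$ be its
length and $J$ the range of $x$ on it. Put $\xi=0$ in (a) and (b), and
$\xi=x_\pm=2k\cn p<0$ in (c). Then
\[
\int(x-\xi)\,dy=0,
\]
by \eqref{norm} and periodicity in (a) and (b), and by \eqref{Z} in (c). The
function $x$ takes almost every value in $J$ exactly twice. Hence, by
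\eqref{norm},
\[
w:=\int(x-\xi)^2dy=\int(x-\xi)\,x\,dy=-\int(x-\xi)\,\ddot x\,dt
=\int\dot x^2\,dt=S_E(J)>0 .
\]
The boundary term vanishes by periodicity in (a) and (b), and because
$x_\pm=\xi$ in (c). It follows that
\begin{equation}\label{T}
T=\int(\dot y^2+\dot x^2)\,dt=\int P_E(x)\,dy+w=P_E(\xi)\,Y+\tfrac32\,w .
\end{equation}
In (c) we have $W=w>0$.

Now take any arc of length $l$ with the same endpoints and moments, and
translate it by $(-\xi,0)$. From here on $x$ is the abscissa of this translated
competitor. It satisfies the hypotheses of Lemma~\ref{lem:iso} with the same $Y$
and $w$. The function $x$ is not constant, since $\int x\,dy=0$ and
$\int x^2dy>0$. The reflection $x\mapsto-x$ preserves the hypotheses, so we may
assume that $B:=\max x=\max|x|$. We have to show that $l\ge T$.

\medskip
(a) Here $J=[-2k,2k]$ and $Y=4\Eps(2K)-4K=2f_z(2K)\ge0$. Take $e=E$ and choose
$\beta,\mu$ so that $I=J$. Then $S_E(I)=w$ and $P_E(\beta)Y\ge P_E(0)Y$, so
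Lemma~\ref{lem:iso} and \eqref{T} give $l\ge T$.

\medskip
(b) Let $A=\min|x|$, so that $0\le A<B$ and the range of $x$ contains $[A,B]$.
Take
\[
\beta=0,\qquad \mu^2=\frac{4}{B^2-A^2},\qquad e=\frac{B^2+A^2}{B^2-A^2}\ge1 .
\]
Then $P_e(\mu x)$ increases from $-1$ to $1$ as $|x|$ goes from $A$ to $B$. The
substitution $u=P_e$ gives
\[
S_e(I)\ \ge\ s(e):=2\int_{-1}^1\frac{\sqrt{1-u^2}}{\sqrt{2(e+u)}}\,du .
\]
By Lemma~\ref{lem:iso},
\[
l\ \ge\ g(e):=-eY+\tfrac32\,w^{1/3}s(e)^{2/3}.
\]
The integrand of $s$ is log-convex in $e$. By H\"older's inequality $s$ is
log-convex on $[1,+\infty)$, and therefore $g$ is convex there. On the geodesic,
where $E>1$, the same substitution gives $s(E)=S_E(J)=w$, and an integration by
parts gives
\[
s'(E)=2\int_{-1}^1\sqrt{1-u^2}\;
\frac{\partial}{\partial u}\frac{1}{\sqrt{2(E+u)}}\,du
=2\int_{-1}^1\frac{u}{\sqrt{1-u^2}}\,\frac{du}{\sqrt{2(E+u)}}
=2\int_J\frac{P_E}{\sqrt{1-P_E^2}}=Y .
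\]
Hence $g'(E)=0$, and $l\ge g(e)\ge g(E)=T$ by \eqref{T}.

\medskip
(c) Put $b=2k$. Here $J=[\xi,b]$ and $Y=4\Eps(p)-2p=2\sn p\dn p/\cn p<0$. The
competitor starts on the line $x=0$, so the range of $x$ is $[-A,B]$ with
$0\le A\le B$. Take
\[
e=E,\qquad \beta=\max(\xi,\beta_0),\qquad \mu=\frac{b-\beta}{B},\qquad
\text{where }\ \beta_0=-b\,\frac{B-A}{B+A}\le0 .
\]
Then $I=[\beta-(b-\beta)A/B,\ b]$. The left endpoint increases with $\beta$ and
equals $-b$ when $\beta=\beta_0$. So $I\subset[-b,b]$, and $|P_E|\le1$ on $I$.
Moreover $I\supset J$, because either $\xi=\beta\in I$ or $I=[-b,b]$. Thus
$S_E(I)\ge w$. Finally, $\xi\le\beta\le0$ and $Y<0$ imply
$P_E(\beta)Y\ge P_E(\xi)Y$. Lemma~\ref{lem:iso} and \eqref{T} give $l\ge T$.
\end{proof}

\section{Rotation of the chord}\label{sec:rot}

This section compares the distances to points with $Z=0$ whose chords have the
same length. Fix $R>0$ and $W_0>0$. For $\eta\in[-R,R]$ put
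\begin{equation}\label{curve}
h(\eta)=\tfrac12\sqrt{R^2-\eta^2},\qquad
W(\eta)=W_0+\int_{-R}^{\eta}\frac{R^2-r^2}{4}\,dr,\qquad
D(\eta)=d\big(h(\eta),\eta,0,W(\eta)\big).
\end{equation}
The function $W(\eta)-\eta\,h(\eta)^2/3$ equals $W_0$ at $\eta=-R$ and has
derivative $R^2/6$. Hence
\begin{equation}\label{pos}
W(\eta)>\eta\,h(\eta)^2/3 .
\end{equation}

\begin{proposition}\label{prop:rot}
The function $D$ is nondecreasing on $[-R,R]$.
\end{proposition}

\begin{proof}
Fix $Y\in(-R,R)$, write $h=h(Y)>0$ and $W=W(Y)$, and take a minimizer
$\gamma\colon[-p,p]\to\R^2$ with moments $(h,Y,0,W)$, parameterized by
arclength. Translate it so that $\gamma_\pm=\pm(h,Y/2)$. Let
$P(x)=a_0+a_1x+a_2x^2$ be its polynomial \eqref{P}.

\medskip
1. \emph{First variation.} For $\eta$ near $Y$ define an arc on $[-p,p]$ by
\[
x_\eta=\frac{h(\eta)}{h}\,x,\qquad \dot y_\eta=Q_\eta(x),
\]
where the polynomial $Q_\eta$ of degree at most two is chosen so that the
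moments are $(h(\eta),\eta,0,W(\eta))$. This is a linear system whose matrix is,
up to nonzero factors in its rows, the Gram matrix of $1,x,x^2$ in $L^2[-p,p]$.
It is invertible because $x$ is continuous and not constant. So $Q_\eta$ is
unique and smooth in $\eta$, and $Q_Y=P$. The length $\ell(\eta)$ of the arc is
smooth near $Y$, and
\[
D(\eta)\le\ell(\eta),\qquad D(Y)=\ell(Y).
\]
Write $\delta$ for $\partial_\eta$ at $\eta=Y$. Integrating by parts and using
\eqref{P}, we get
\begin{align*}
\ell'(Y)&=\int\big(\dot x\,\delta\dot x+P(x)\,\delta\dot y\big)\,dt
=\big[\dot x\,\delta x\big]_{-p}^{p}+\delta\!\int P(x_\eta)\,dy_\eta\\
&=(\dot x_++\dot x_-)\,h'(Y)+a_0+a_2W'(Y)=\frac{\Omega}{4h},
\end{align*}
since $h'(Y)=-Y/(4h)$, $W'(Y)=h^2$ and $a_0+a_2h^2=(\dot y_++\dot y_-)/2$.

\medskip
2. \emph{We claim that $\Omega\ge0$.} Suppose that $\Omega<0$. By \eqref{P} and
$\int x\,dy=0$,
\[
\dot\gamma_+-\dot\gamma_-=\Big(-\int P'(x)\,dy,\ P(h)-P(-h)\Big)=a_1(-Y,2h).
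\]
The difference of two unit vectors is orthogonal to their sum, so $a_1\Omega=0$.
Hence $a_1=0$, the polynomial $P$ is even, and $\dot\gamma_+=\dot\gamma_-$. The
functions $x(t)$ and $-x(-t)$ now solve the same equation \eqref{P} with the
same initial data at $t=p$. It follows that $\gamma(-t)=-\gamma(t)$.

In particular $c(0)=P'(0)=0$. The geodesic is not a straight line, as
$\Omega\ne0$. So $\alpha\sin\theta(0)\ne0$ and
$|E|=|\alpha\cos\theta(0)|<|\alpha|$, which means that it is of type $C_1$.

Consider the even function $\chi=x\,(x\dot y-y\dot x)$. For $t>0$, the number
$4\chi(t)$ is the value of the product $h\Omega$ for the subarc on $[-t,t]$.
Thus $\chi(p)<0$. On the other hand, by \eqref{pos},
\[
\int_{-p}^p\chi\,dt=\frac32\int x^2\,dy-\Big[\frac{x^2y}{2}\Big]_{-p}^p
=\frac32\Big(W-\frac{h^2Y}{3}\Big)>0 .
\]
So $\chi(t)=0$ for some $t\in(0,p)$. By Lemma~\ref{lem:Z}(2) we have
$2t\ge\tmax$. Then the minimizer $\gamma$ is longer than $\tmax$, which
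contradicts Proposition~\ref{prop:upper}.

\medskip
3. By steps 1 and 2, at each $Y\in(-R,R)$ we have
\begin{equation}\label{dini}
D(\eta)\le D(Y)+o(Y-\eta)\qquad\text{as }\eta\uparrow Y .
\end{equation}
Suppose that $D(Y_1)>D(Y_2)$ for some $-R<Y_1<Y_2<R$. For small $\varepsilon>0$
the continuous function $D(\eta)+\varepsilon\eta$ attains its minimum over
$[Y_1,Y_2]$ at a point $Y>Y_1$. This contradicts \eqref{dini}. So $D$ is
nondecreasing on $(-R,R)$, and by continuity on $[-R,R]$.
\end{proof}

\section{Cut time}\label{sec:cut}

We now assemble the proof of the theorem of Ardentov and Sachkov \cite{AS15}.

\subsection{Cut time and Maxwell time}

\begin{theorem}\label{thm:main}
A geodesic arc is optimal iff its length is at most $\tmax$. That is,
\[
\tcut(\lambda)=\tmax(\lambda)\qquad\text{for all }\lambda\in C .
\]
\end{theorem}

\begin{proof}
Longer arcs are not optimal by Proposition~\ref{prop:upper}. It remains to show
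that all arcs of length at most $\tmax$ are optimal.

\medskip
1. Straight lines are optimal, since they are shortest already in the plane.

\medskip
2. In $C_2$, in $C_6$, and in $C_1$ with $f_z(2K)\ge0$, every arc whose length
is the period of $x$ is optimal by Proposition~\ref{prop:vert}. The period is at
least $\tmax$.

\medskip
3. Take a normalized geodesic of type $C_1$ with $f_z(2K)<0$. Then
$p=p_z^1\in(K,2K)$ and $\tmax=2p$. By \eqref{Z}, all the arcs $\gamma_{\tau,p}$
have $Z=0$. Denote their other moments by $h_\tau,Y_\tau,W_\tau$. By
Proposition~\ref{prop:vert}(c),
\[
h_0=0,\qquad R:=-Y_0>0,\qquad W_0>0,\qquad d(0,-R,0,W_0)=2p .
\]
Equations \eqref{slide} with $Z=0$ show that $4h_\tau^2+Y_\tau^2$ is constant,
hence equal to $R^2$, and that
$\partial_\tau W_\tau=\frac14(R^2-Y_\tau^2)\,\partial_\tau Y_\tau$. In the
notation \eqref{curve}, this means that $|h_\tau|=h(Y_\tau)$ and
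$W_\tau=W(Y_\tau)$. By \eqref{even} and Proposition~\ref{prop:rot},
\[
d(h_\tau,Y_\tau,0,W_\tau)=D(Y_\tau)\ \ge\ D(-R)=2p .
\]
So every arc $\gamma_{\tau,p}$ is optimal.

\medskip
4. Let $\lambda=(\theta,c,\alpha)\in C_3$ and $t>0$. For $\varepsilon>0$ we have
$\lambda_\varepsilon=(\theta,(1+\varepsilon)c,\alpha)\in C_2$. As
$\varepsilon\to0$, the modulus $k$ tends to $1$, so
$\tmax(\lambda_\varepsilon)\to+\infty$. By item~2,
$d(\Exp(\lambda_\varepsilon,t))=t$ for small $\varepsilon$. By continuity,
$d(\Exp(\lambda,t))=t$.
\end{proof}

\subsection{Diffeomorphic property of exponential mapping}
In \cite{AS15} the cut time is deduced from the statement below. Here the
implication is reversed. We need one more general fact
\cite[Th.~8.72]{ABB}: if the geodesic $\Exp(\lambda,\cdot)$ has no abnormal
subarcs and $0<t<\tcut(\lambda)$, then $(\lambda,t)$ is a regular point of
$\Exp$. Together with Theorem~\ref{thm:main}, this recovers the bound of
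\cite{AS13} on the first conjugate time for all geodesics with nonconstant $x$.
Put
\[
\widetilde N=\{(\lambda,t)\mid 0<t<\tmax(\lambda),\
c_{t/2}\sin\theta_{t/2}\ne0\},\qquad
\widetilde M=\{q\in M\mid xz\ne0\},
\]
where the subscript $t/2$ denotes the value at the midpoint of the arc.

\begin{corollary}
The set $\widetilde N$ is open, and $\Exp\colon\widetilde N\to\widetilde M$ is a
diffeomorphism. It satisfies $\sgn x=-\sgn\sin\theta_{t/2}$ and
$\sgn z=\sgn c_{t/2}$.
\end{corollary}

\begin{proof}
An arc $(\lambda,t)\in\widetilde N$ can be prolonged as a minimizer. By
Lemma~\ref{lem:refl}, it ends in $\widetilde M$ and is the only minimizer to its
endpoint. The arc determines $\lambda$, since $\sin\theta\not\equiv0$. So $\Exp$
maps $\widetilde N$ injectively into $\widetilde M$. It is regular on
$\widetilde N$ by the fact just quoted.

Let $(\lambda,t)$ be a minimizer to a point of $\widetilde M$. Then
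$t\le\tmax(\lambda)$, and equality would give $hZ=0$. If $\sin\theta_{t/2}=0$,
then $x$ is even about the midpoint by \eqref{P}, so $h=0$. If $c_{t/2}=0$, then
$\theta$ is even about the midpoint, the arc is centrally symmetric, and $Z=0$.
Hence $(\lambda,t)\in\widetilde N$, which proves surjectivity.

If $\widetilde N$ is not open, there are
$(\lambda_n,t_n)\to(\lambda,t)\in\widetilde N$ with
$T_n=\tmax(\lambda_n)\le t_n$. By \eqref{tmax} and $p_z^1>K>\pi/2$, the function
$\tmax$ is bounded away from zero on bounded subsets of $C$. So we may assume
that $T_n\to T\in(0,t]$. In the limit, $hZ=0$ on all arcs of length $T$ of the
geodesic $\lambda$. Proposition~\ref{prop:upper} gives
$\tcut(\lambda)\le T<\tmax(\lambda)$, contrary to Theorem~\ref{thm:main}.

To find the signs, shrink the arc to its midpoint. It stays in $\widetilde N$,
so $x$ and $z$ keep their signs, and for small $t$ we have
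$x\sim-t\sin\theta_{t/2}$ and $z\sim c_{t/2}\,t^3/12$.
\end{proof}

\section{Conclusion}

Optimality of geodesics on the Engel group up to the first Maxwell time follows
from two statements about planar curves: an isoperimetric inequality for arcs
with a vertical chord, and monotonicity of the distance under rotation of the
chord. The absence of earlier conjugate points and the global structure of the
exponential mapping are consequences of these statements. Inequality \eqref{cal}
holds for polynomials of any degree, and it would be interesting to see which
cut times in higher jet spaces \cite{BM} it can determine.

\end{document}
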